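# Exact momentum distribution and critical disorder of the semi-localized ground state in a chain with power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a disordered ring of $L$ sites with hopping $t(r)\propto r^{-a}$, $1<a\le 3/2$. Perturbation theory predicts that it is semi-localized in momentum space. At fixed $a$ and fixed disorder $W$ this property is lost as $L\to\infty$. A condensate with finite perturbative depletion can persist only when $3/2-a$ and $W^2$ are $O(1/\ln L)$, and in that window we solve the problem exactly and rigorously. The condensate fraction is $(1-4\mathcal M)^{1/4}$, where $\mathcal M$ is the first-order weight of the tails. We also obtain the weight at every momentum scale and all fractal dimensions. The semi-localized phase ends discontinuously at $W_c^2\ln L=6\pi^2\,\Gamma(3/4)^2/\Gamma(1/4)^2$. The solution rules out the conjectured pure power law with vanishing $\beta$-function.

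*Introduction.* For a disordered chain with hopping $r^{-a}$ and $1<a<3/2$, weak disorder is perturbatively irrelevant at the band edge, and a disorder-driven transition has been predicted there [1,2]. Its one-loop renormalization group (RG) is known [1,3]. Rare fluctuations of the potential add Lifshitz states that the RG does not see [3–6]. For $a>3/2$, pure point spectrum of the infinite chain was recently proved at every disorder strength [7].

Bahovadinov, Jalolov, Kravtsov, Altshuler and Shlyapnikov [8] examined the ground state in momentum space. From low-order perturbation theory they obtained a condensate at $k=0$ and the fractal dimensions

$$
\rho_0=\frac1{1+\mathcal M},\qquad D_{q<1}=1,\qquad D_1=\frac{\mathcal M}{1+\mathcal M},\qquad D_{q>1}=0. \tag{1}
$$

They call such a state *semi-localized* (see also [9]). They estimated the critical disorder, and conjectured that the momentum profile stays a pure power law to all orders because a $\beta$-function vanishes identically.

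In this work we prove that a semi-localized phase exists as $L\to\infty$, replace Eq. (1) by formulas exact to all orders, and determine the critical disorder with its constant. The phase lies at marginal disorder. The closest rigorous work we know concerns the analogous four-dimensional Anderson Hamiltonian, whose Green's function has Gaussian fluctuations at sufficiently small coupling [10]. Log-normal limits like the one found below are known for marginal directed polymers [11]. Our argument uses no expansion in the disorder, and it reaches the critical point.

*Model.* On a ring of $L$ sites let

$$
H=T+V,\qquad (Tf)_x=\frac12\sum_{n\in\mathbb Z\setminus\{0\}}\frac{f_x-f_{x+n}}{|n|^{a}},\qquad 1<a\le\frac32, \tag{2}
$$

where the $V_x$ are independent and uniform on $[-W,W]$. This is the model of Ref. [8], with periodized hopping and energies counted from the clean band edge. The normalization is the same: at $a=3/2$ the dispersion is $\Delta_k\approx\sqrt{2\pi|k|}$.

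The ground state $\Psi$ is positive, and we normalize it by $\sum_x\Psi_x^2=L$. For $k\in(2\pi/L)\mathbb Z\cap(-\pi,\pi]$ put

$$
\hat\Psi(k)=\frac1L\sum_x e^{-ikx}\Psi_x,\qquad \rho_k=|\hat\Psi(k)|^2,\qquad P_q=\sum_k\rho_k^q .
$$

We define $D_q$ as the limit in probability of $\ln P_q/[(1-q)\ln L]$, and $D_1$ as that of $-\sum_k\rho_k\ln\rho_k/\ln L$. The first-order weight of the tails is $\mathcal M_L=\frac{W^2}{3L}\sum_{k\ne0}\Delta_k^{-2}$. Disorder averages are denoted by $\mathbb E$.

The *marginal window* is the limit $L\to\infty$ with

$$
\Big(\frac32-a\Big)\ln L\to b\in[0,\infty),\qquad \frac{W^2\ln L}{6\pi^2}\to g\in(0,\infty). \tag{3}
$$

For orientation, the parameters $a=1.48$, $W=0.3$, $L=2\times10^4$ used in Ref. [8] correspond to $b\approx0.2$ and $g\approx0.015$. Set

$$
M(s)=g\int_0^s e^{-2bu}du,\qquad Z(s)=[1-4M(s)]^{-1/4},\qquad g_c=\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\approx0.1142. \tag{4}
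$$

In the window, $\mathcal M_L\to\mathcal M=M(1)$.

*Momentum distribution.* Our main result is the following.

**Theorem 1.** *Assume (3) with $g<g_c$. Then, in probability,*

$$
\rho_0\to(1-4\mathcal M)^{1/4}, \tag{5}
$$

*and for every $0<s<1$,*

$$
\sum_{|k|\le L^{-s}}\rho_k\to\frac1{Z(s)},\qquad \sum_{k:\ \rho_k\ge L^{s-1}}\rho_k\to\frac1{Z(s)} . \tag{6}
$$

Thus $1/\rho_0\to1+\mathcal M+\frac52\mathcal M^2+\dots$, of which Eq. (1) retains two terms.

The proof is in Secs. S1–S6 of the Supplementary Material. Its main step is to divide the wavefunction by its local average at scale $L^s$ and show that the logarithm of the ratio is asymptotically Gaussian. For two disorder realizations with correlation coefficient $\tau$, the covariance $\Sigma(M,\tau)$ of these logarithms obeys a closed equation in $M=M(s)$:

$$
\partial_M\partial_\tau\Sigma=e^{2\Sigma(M,1)+4\Sigma(M,\tau)},\qquad \Sigma(0,\tau)=\Sigma(M,0)=0. \tag{7}
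$$

Direct differentiation shows that it is solved by

$$
\Sigma(M,\tau)=-\tfrac12\ln\big[1-\tau\big(1-\sqrt{1-4M}\big)\big], \tag{8}
$$

and $Z=e^{\Sigma(M,1)}$.

*Fractal dimensions.* Under the assumptions of Theorem 1,

$$
D_q=\begin{cases}1,&0<q<1,\\[2pt] 1-\displaystyle\int_0^1[1-4M(s)]^{1/4}\,ds,&q=1,\\[6pt] 0,&q>1.\end{cases} \tag{9}
$$

For $q>1$ this follows from $\rho_0^q\le P_q\le1$. For $q<1$, Eq. (6) says that the modes with $\rho_k<L^{s-1}$ carry a finite weight. Hence $c_sL^{(1-s)(1-q)}\le P_q\le L^{1-q}$ for every $s>0$, with probability tending to one. The upper bounds are deterministic, so the averaged moments $\mathbb EP_q$ have the same exponents.

For $q=1$, draw $k$ with probability $\rho_k$ and put $\alpha=-\ln\rho_k/\ln L$. By (6), the probability of $\alpha\le1-s$ tends to $1/Z(s)$. The probability of $\alpha>1+u$ is at most $L^{-u}$. Taking the mean of $\alpha$ gives (9).

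At $a=3/2$ the result reads

$$
\rho_0=(1-4g)^{1/4},\qquad D_1=1-\frac{1-(1-4g)^{5/4}}{5g}. \tag{10}
$$

The relation $D_1=1-\rho_0$ of Eq. (1) is recovered only asymptotically, for $b\to\infty$.

*Critical disorder.* The range of Theorem 1 is optimal.

**Theorem 2.**

*(i) Assume (3) with $g>g_c$, or let $a$ and $W>0$ be fixed. Then $\mathbb E\max_k\rho_k\le L^{-c}$ for some $c>0$ and all large $L$.*

*(ii) If $a\ge a_0>1$ and $W(\ln L)^{a-1}\to\infty$, then $\mathbb E\max_k\rho_k\to0$.*

The proof, in Sec. S7, is a quantitative form of the usual Lifshitz argument. In case (i), $\mathbb EP_q$ decays as a power of $L$ for every $q>1$, so the state is not semi-localized. In particular, at fixed $a$ and $W$, Eq. (1) can describe finite rings only.

Throughout the window the critical disorder is therefore

$$
W_c=\sqrt6\,\pi\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\,\frac1{\sqrt{\ln L}}\approx\frac{2.601}{\sqrt{\ln L}}. \tag{11}
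$$

Since $g_c<1/4$, the transition is discontinuous. At $a=3/2$ the condensate fraction drops from $0.858$ to zero.

There is no other regime with both a condensate and a finite perturbative depletion. Suppose that $a\ge a_0>1$ and that $\mathcal M_L$ and $\mathbb E\rho_0$ stay bounded away from zero. With $\epsilon=3/2-a$, we have $\mathcal M_L\le CW^2\min(1/\epsilon,\ln L)$, while part (ii) requires $W^2\le C(\ln L)^{2\epsilon-1}$. Hence $\epsilon\le CW^2\le C(\ln L)^{2-2a_0}$, so $(\ln L)^{2\epsilon}\to1$. It follows that $\epsilon\ln L\le C$ and $c\le W^2\ln L\le C$. Up to subsequences, this is (3).

*Renormalization group.* By (6), the weight per unit $s$ at momenta $|k|=L^{-s}$ is

$$
-\frac{d}{ds}\frac1{Z(s)}=g\,e^{-2bs}[1-4M(s)]^{-3/4}. \tag{12}
$$

A pure power law in $k$, as conjectured in Ref. [8], would make this an exponential function of $s$. That happens only on the line $g=b/2$. The running coupling $\tilde g=d\ln Z/ds$ satisfies

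$$
\frac{d\tilde g}{ds}=-2b\,\tilde g+4\tilde g^{\,2}. \tag{13}
$$

This is the one-loop flow of Refs. [1,3], where it is derived formally. Theorem 1 shows that it is exact in the window. The $\beta$-function is not zero, and the pure power law occurs only at its nontrivial fixed point.

*Conclusion and discussion.* We have proved that a semi-localized ground state with $0<D_1<1$ exists as $L\to\infty$, and computed its condensate fraction, fractal dimensions and phase boundary. The theorems give no rate of convergence, and they do not conflict with the finite-size numerics of Ref. [8]. The point $g=g_c$ and the exact values of $D_q$ for $g>g_c$ are not determined here.

---

# Supplementary Material

Sections S2–S4 solve a problem regularized by a small mass. Section S5 shows that for $g<g_c$ the resulting correlation length is of order $L$. Section S6 passes to the ground state and proves Theorem 1. Section S7 proves Theorem 2. In Secs. S1–S6 we assume (3) with $g<g_c$.

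## S1. Notation and standard inequalities

Constants $c,C>0$ do not depend on $L$. We write $|x|$ for distance on the ring, $\|\cdot\|_p$ for the $\ell^p$ norm, and a bar for a spatial mean. We have $(Tf)_x=\sum_yt_{xy}(f_x-f_y)$, with

$$
\tfrac12|x-y|^{-3/2}\le t_{xy}\le C|x-y|^{-3/2}.
$$

For a random variable or vector $U$, let $[U]_p=(\mathbb E|U|^p)^{1/p}$. The relation $U\simeq U'$ means $[U-U']_p\to0$ for every finite $p$. When all moments are bounded, it suffices to check $p=1$. A term tending to zero in probability is written $o_P(1)$.

*Gaussian calculus.* Write $V_z=W\varphi(\xi_z)$, where $\varphi(u)=\operatorname{erf}(u/\sqrt2)$ and the $\xi_z$ are independent standard Gaussians. Gradients $\nabla=(\partial_z)$ refer to $\xi$. Let $\xi^t=t\xi+\sqrt{1-t^2}\,\xi'$ with an independent copy $\xi'$, and let $\mathbb E_S$ integrate out the variables in a set $S$. We use four standard facts [12,13].

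- **(G1)** If $U$ is $K$-Lipschitz, then $\mathbb Ee^{\lambda(U-\mathbb EU)}\le e^{\lambda^2K^2/2}$. A set of probability at least $1/2$ lies within distance $u$ of $\xi$ with probability at least $1-e^{-u^2/2}$.
- **(G2)** $[U-\mathbb E_SU]_2^2\le\sum_{z\in S}\mathbb E(\partial_zU)^2$.
- **(G3)** $\operatorname{Cov}(U,U')=\int_0^1\mathbb E\,\nabla U(\xi)\cdot\nabla U'(\xi^t)\,dt$.
- **(G4)** The projection $U_N$ of $U$ on polynomials of degree at most $N$ satisfies $[U-U_N]_2^2\le\mathbb E|\nabla U|^2/N$ and $[U_N]_4\le3^{N/2}[U]_2$.

*Sobolev inequalities.* Let $\mathcal T$ be the operator on $\mathbb R$ with symbol $\sqrt{2\pi|k|}$. For $\kappa\ge0$ let $G_\kappa$ be the kernel of $(\mathcal T+\kappa)^{-1}$. It is continuous away from the origin, and $0\le G_\kappa(u)\le G_0(u)=1/(2\pi|u|^{1/2})$. Lieb's sharp Hardy–Littlewood–Sobolev inequality [14] and its dual state that

$$
\|G_0*h\|_4\le\frac{\|h\|_{4/3}}{2\pi\sqrt{g_c}},\qquad \inf_{\phi\in C_c^\infty}\frac{\langle\phi,\mathcal T\phi\rangle}{\|\phi\|_4^2}=2\pi\sqrt{g_c}. \tag{S1}
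$$

On the ring there is an absolute constant $c_0>0$ such that

$$
c_0\|f\|_4^2\le\langle f,Tf\rangle+L^{-1/2}\|f\|_2^2. \tag{S2}
$$

We recall the averaging proof, which is attributed to Brezis. Let $\|f\|_4=1$ and $e_x=\sum_yt_{xy}(f_x-f_y)^2$. Averaging over $n\le L$ consecutive sites gives $|f_x|\le(2n^{1/2}e_x)^{1/2}+n^{-1/4}$. Take $n=\lceil16f_x^{-4}\rceil$. If $n\le L$, then $f_x^4\le Ce_x$. Otherwise $f_x^4\le4L^{-1/2}f_x^2$. Now sum over $x$.

## S2. The regularized Green's function

Put $\delta=\min(c_0/3,\sqrt{g_c}-\sqrt g)$, and define

$$
A=T+V+\mu,\qquad Y(V)=\min_{\|f\|_4=1}\langle f,Af\rangle .
$$

The function $Y$ is concave and 1-Lipschitz in $\ell^2$. At $\mu=0$, a constant $f$ shows that $\mathbb EY\le0$. At $\mu=W+L^{-1/2}$, Eq. (S2) gives $Y\ge c_0$. We can therefore fix a deterministic $\mu\in(0,2W)$ with $\mathbb EY=\delta$. Since $\operatorname{Var}Y\le CW^2$, the event $\mathcal E=\{|Y-\delta|<\delta/2\}$ has probability tending to one.

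The set $\mathcal G=\{V\in[-W,W]^L:Y(V)\ge\delta/2\}$ is closed, convex and translation invariant. In $A$ and $R=A^{-1}$ we replace $V$ by its nearest point in $\mathcal G$. This map is 1-Lipschitz, commutes with translations, and changes nothing on $\mathcal E$. Then

$$
\|RF\|_4\le(2/\delta)\|F\|_{4/3}. \tag{S3}
$$

The matrix $A$ is positive definite with negative off-diagonal entries. Hence the expansion of $R$ in powers of the hopping converges and has positive terms. It shows that $R_{xy}\ge cL^{-3/2}$ and that $R_{xy}$ is log-convex in $V$. By (S3), $R_{xy}\le C$.

**Lemma 1.** *For deterministic nonzero $F,F'\ge0$, let $U=\langle F,RF'\rangle$. Then $\ln U$ is $C$-Lipschitz in $\xi$. Consequently $[U]_p\le C\,\mathbb EU$ and $[1/U]_p\le C/\mathbb EU$.*

*Proof.* Suppose $Aw\ge0$, and let $f_z=\min(R_{xz},w_z)$. The signs of the off-diagonal entries imply $Af\ge0$. Therefore

$$
\tfrac\delta2\|f\|_4^2\le\langle f,Af\rangle\le\langle R_{x\cdot},Af\rangle=f_x\le w_x . \tag{S4}
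$$

Take $w=\lambda R_{y\cdot}$. On the set where $\lambda\le R_{xz}/R_{yz}<2\lambda$ we have $R_{xz}R_{yz}\le2f_z^2/\lambda$. So this set contributes at most $16R_{xy}^2/\delta^2$ to $\sum_z(R_{xz}R_{zy})^2$. Only $O(\ln L)$ dyadic values of $\lambda$ occur, which gives

$$
\sum_z\Big(\frac{\partial\ln R_{xy}}{\partial V_z}\Big)^2=\sum_z\Big(\frac{R_{xz}R_{zy}}{R_{xy}}\Big)^2\le C\ln L\le \frac{C}{W^2}.
$$

The gradient of $\ln U$ is a convex combination of these gradients. The moment bounds follow from (G1). ∎

Define the mass $m$, the correlation length $\ell$ and the field $\psi$ by

$$
\frac1m=\sum_z\mathbb ER_{0z},\qquad \ell=\min(m^{-2},L),\qquad \psi=mR\mathbf 1 .
$$

Thus $A\psi=m$ and $\mathbb E\psi_x=1$. Averaging the first identity gives $m\le3W$. Let $\psi_x^r$ be the mean of $\psi_y$ over $|y-x|\le r$, and put

$$
X_x^r=\ln(\psi_x/\psi_x^r).
$$

By Lemma 1, all positive and negative moments of $\psi_x$ and of its spatial means are bounded. We use this with Hölder's inequality without further mention.

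**Lemma 2.** *$[R_{0x}]_p\le C(1+|x|)^{-1/2}$, and $\sum_{|x|>\ell}[R_{0x}]_p^2\le C$.*

*Proof.* Let $\mathcal R(x)=\mathbb ER_{0x}$ and $B=\max_x(1+|x|)^{1/2}\mathcal R(x)$. Applying (S3) to indicators of intervals gives $\sum_{|y|\le r}\mathcal R(y)\le Cr^{1/2}$. Summation over dyadic shells then gives $\|\mathcal R\,1_{|y|<r}\|_{4/3}\le CB^{1/4}r^{1/4}$.

Take $r=|x|\ge1$ and $\chi_y=(1-|y|/r)_+$. The identity $[\chi,R]=R[A,\chi]R$ gives

$$
R_{0x}=\sum_{y,z}R_{0y}t_{yz}(\chi_y-\chi_z)R_{zx}\le\sum_{|y|<r}\sum_zR_{0y}\,j(y-z)\,R_{zx},
$$

where $j(n)=t_{0n}\min(1,|n|/r)$. By (S3), $\|j*\mathcal R\|_4\le C\|j\|_{4/3}\le Cr^{-3/4}$. Taking expectations with Lemma 1, we find $\mathcal R(x)\le CB^{1/4}r^{-1/2}$. Hence $B\le C(1+B^{1/4})$, and so $B\le C$. If $\ell<L$, then $\sum_{|x|>\ell}\mathcal R(x)^2\le C\ell^{-1/2}/m=C$. ∎

*Ground-state transformation.* For every function $F$,

$$
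(A(\psi F))_z=mF_z+\sum_yt_{zy}\psi_y(F_z-F_y), \tag{S5}
$$

$$
\langle\psi F,A\psi F\rangle=Q(F)+m\sum_x\psi_xF_x^2,\qquad Q(F)=\tfrac12\sum_{x,y}t_{xy}\psi_x\psi_y(F_x-F_y)^2. \tag{S6}
$$

For disjoint intervals $I$, let $\bar\psi_I$ be the mean of $\psi$ on $I$, and let $F_I$ be the $\psi$-weighted mean of $F$. Keeping only pairs inside the same interval gives

$$
Q(F)\ge\tfrac12\sum_I|I|^{-1/2}\,\bar\psi_I\sum_{x\in I}\psi_x(F_x-F_I)^2. \tag{S7}
$$

## S3. Factorization of the Green's function

Call a sequence $r=r_L$ *flat* if $r\to\infty$, $r/L\to0$, and the mean of $\psi$ over $rI$ is $\simeq\psi_0^r$ for every bounded interval $I\subset\mathbb R$ of positive length. Then $\psi_y^r\simeq\psi_0^r$ uniformly in $|y|\le Kr$, because $[\psi^r_y-\psi^r_{y'}]_p\le C|y-y'|/r$.

**Lemma 3.** *Let $r$ be flat, with $mr^{a-1}\to\kappa<\infty$. If $\kappa>0$, assume also that $\psi_0^r\simeq1$. Then for every $K$,*

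$$
\frac1r\sum_{0<|y|\le Kr}\mathbb E\,\Big|r^{2-a}R_{0y}-e^{X_0^r+X_y^r}G_\kappa(y/r)\Big|\to0 .
$$

*Proof. Weak convergence.* Let $\phi$ be real, with Fourier transform in $C_c^\infty(\mathbb R\setminus\{0\})$. Then $F=(\mathcal T+\kappa)^{-1}\phi$ is a Schwartz function. Apply (S5) to the periodization of $F(z/r)$, act with $R$, and unfold the ring:

$$
\psi_0\sum_{j\in\mathbb Z}F(jL/r)=\sum_{z\in\mathbb Z}R_{0z}h_z,\qquad
h_z=mF\big(\tfrac zr\big)+\frac12\sum_{n\ne0}\frac{\psi_{z+n}}{|n|^a}\Big[F\big(\tfrac zr\big)-F\big(\tfrac{z+n}r\big)\Big].
$$

The kernel $v\mapsto|v|^{-3/2}[F(u)-F(u+v)]$ is absolutely integrable. Approximating it by step functions and using flatness gives $r^{a-1}h_z\simeq\psi_0^r\phi(z/r)$, uniformly in $|z|\le K'r$.

For all $z$ we have $[h_z]_p\le Cr^{-1/2}(1+|z|/r)^{-4/3}$. By Lemma 2, the sum of $[R_{0z}]_p$ over any $r$ consecutive sites is at most $Cr^{1/2}$. So the region $|z|>K'r$ contributes $O(K'^{-1/3})$. Hence

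$$
\frac{\psi_0^r}{\psi_0}\,r^{1-a}\sum_{|z|<L/2}R_{0z}\,\phi(z/r)\simeq F(0)=\int G_\kappa\phi . \tag{S8}
$$

These $\phi$ are dense in $L^1(|u|^{-1/2}du)$. Indeed, a function bounded by $C|u|^{-1/2}$ and orthogonal to all of them has Fourier transform supported at the origin. It is then a polynomial, and hence zero. By Lemma 2, the two sides of (S8) therefore also agree for indicators of bounded intervals.

*Strong convergence.* Put $U_y=r^{2-a}R_{0y}/(\psi_0\psi_y)$. Equation (S4) with $w=\lambda r^{a-2}\psi_0\psi$, combined with (S6), gives $Q(\min(U,\lambda))\le C\lambda r^{1/2}$.

Divide $[-Kr,Kr]$ into cells $I$ of length about $\eta r$. Apply (S7) and the Cauchy–Schwarz inequality to $\min(U,\lambda)$. Bound the remainder using $(U-\lambda)_+\le\lambda^{-1/2}U^{3/2}$ and Lemma 2. This gives

$$
\frac1r\sum_I\sum_{y\in I}\mathbb E\,\psi_0\psi_y|U_y-U_I|\le C\big(\lambda^{1/2}\eta^{1/4}+\lambda^{-1/2}\big).
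$$

By (S8) and flatness, $U_I$ is $\simeq(\psi_0^r)^{-2}$ times the mean of $G_\kappa$ over $I/r$. Take $\lambda=\eta^{-1/4}$, let $L\to\infty$, and then let $\eta\to0$. ∎

## S4. Log-normal statistics

*Most scales are flat.* For dyadic $r$, let $\sigma(r)$ be the sum of $\mathbb E|\hat\psi(k)|^2$ over $1/\ln L\le r|k|\le\ln L$. Since $\mathbb E\psi_0^2\le C$, we have $\sum_r\sigma(r)\le C\ln\ln L$. So all but $o(\ln L)$ of the dyadic scales $r\le\ell$ satisfy

$$
\ln L\le r\le\ell/\ln L,\qquad\sigma(r)\le(\ln L)^{-1/2}.
$$

Call these scales good. The difference of two interval means at scale $r$ has a Fourier multiplier bounded by $C\min(r|k|,1/(r|k|))$. Thus every sequence of good scales is flat, with $\kappa=0$. Choosing the worst good scale for each $L$ shows that Lemma 3 holds uniformly over them.

*Response to one site.* On $\mathcal E$ we have $\partial_z\ln\psi_x=-W\varphi'(\xi_z)R_{xz}\psi_z/\psi_x$. Define

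$$
\gamma_x(z)=\frac{W\varphi'(\xi_z)}{2\pi|x-z|^{2-a}}\,\exp\big(2X_z^{|x-z|}\big)\,1_{0<|x-z|\le\ell}.
$$

Consider $\sum_z[1_{\mathcal E}(\partial_z\ln\psi_x+\gamma_x(z))]_p^2$. Each good dyadic shell contributes $o(W^2)$, by Lemma 3. Each other shell, and the whole region $|x-z|>\ell$, contributes $O(W^2)$, by Lemma 2. The complement of $\mathcal E$ is negligible, since both vectors have bounded moments. As $W^2\ln L\le C$, we obtain $\nabla\ln\psi_x\simeq-\gamma_x$.

Next, $\nabla\ln\psi_0^r$ is the mean of $(\psi_x/\psi_0^r)\nabla\ln\psi_x$ over $|x|\le r$. Substitute $-\gamma_x$ in this mean. The components with $|z|\le2r$ then have norms at most $CWr^{-1/2}$. For $|z|>2r$ we have $[\gamma_x(z)-\gamma_0(z)]_p\le CWr|z|^{-3/2}$, apart from $O(1)$ shells near the cutoff $\ell$. The squares of these errors sum to $O(W^2)$. Hence, uniformly in $1\le r\le L$,

$$
\nabla\ln\psi_0^r\simeq-\gamma_0\,1_{|z|>r},\qquad\nabla X_0^r\simeq-\gamma_0\,1_{|z|\le r}. \tag{S9}
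$$

Any $O(\ln\ln L)$ dyadic shells are negligible in $\gamma_0$. With (G2), this has three consequences.

**(a)** $X_x^r$ is $\simeq$ a function of the $\xi_z$ with $0<|z-x|\le r/\ln L$. Likewise, $\ln\psi_x^r$ is $\simeq$ a function of the $\xi_z$ with $r\ln L<|z-x|\le\ell/\ln L$. The approximants are conditional expectations, hence Lipschitz, so the same statements hold for exponentials.

**(b)** The two factors in $\psi_x=e^{X_x^r}\psi_x^r$ are therefore asymptotically independent, which gives $\mathbb Ee^{X_x^r}\to1$. Moreover,

$$
\psi_x^r\simeq\mathbb E_{\{z:\,|z-x|\le r'\}}\,\psi_x\qquad\text{for } r/\ln L\le r'\le r\ln L. \tag{S10}
$$

**(c)** By (a), $\psi_x^r\simeq1$ for $r\ge\ell/\ln L$. Also, *every* sequence with $r\to\infty$ and $r/L\to0$ is flat. Indeed, by (S10), the mean over $rI$ and $\psi_0^r$ are both $\simeq\psi_0^{r''}$ with $r''=\min(L,r\sqrt{\ln L})$.

*The covariance equation.* Put

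$$
p_z=\frac{W^2}{12\pi^2}|z|^{2a-4}1_{0<|z|\le\ell},\qquad M_r=\sum_{|z|\le r}p_z=M\Big(\frac{\ln\min(r,\ell)}{\ln L}\Big)+o(1),
$$

$$
\omega(t)=3\,\mathbb E\,\varphi'(\xi_0)\varphi'(\xi_0^t),\qquad\Theta_r(t)=\mathbb E\,e^{2X_0^r(\xi)+2X_0^r(\xi^t)} .
$$

By (G3), $\int_0^1\omega=3\operatorname{Var}\varphi(\xi_0)=1$.

Consider the sum $\sum_{|z|\le r}\gamma_0(z;\xi)\gamma_0(z;\xi^t)$. By (a), the term $z$ can be replaced by a function of the variables within distance $|z|/\ln L$ of $z$, with an exponential factor independent of site $z$. It is then independent of all terms except those in a set of $p$-weight $O(W^2)$. The variance of the sum thus tends to zero. Uniformly in $r$ and $t$,

$$
\nabla X_0^r(\xi)\cdot\nabla X_0^r(\xi^t)\simeq J_r(t):=\omega(t)\sum_{|z|\le r}p_z\,\Theta_{|z|}(t). \tag{S11}
$$

Let $\Sigma_r(t)=\int_0^tJ_r$. We now use Gaussian integration by parts, as in the Malliavin–Stein method [13]. Regard $U=\alpha X_0^r(\xi)+\beta X_0^r(\xi^t)$ as a function of $(\xi,\xi')$. By (S11), the product of its gradients at two points with correlation $u$ is

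$$
\simeq(\alpha^2+\beta^2)J_r(u)+2\alpha\beta\,tJ_r(tu).
$$

The integral of this over $u\in[0,1]$ is $v=(\alpha^2+\beta^2)\Sigma_r(1)+2\alpha\beta\Sigma_r(t)$. Let $\Phi(\lambda)=\mathbb Ee^{\lambda(U-\mathbb EU)}$. Applying (G3) to $U$ and $e^{\lambda U}$ gives $\Phi'=\lambda v\Phi+o(1)$ on $[0,1]$. Hence $\Phi(1)=e^{v/2}+o(1)$.

Together with $\mathbb Ee^{X_0^r}\to1$, this gives $\mathbb EX_0^r=-\Sigma_r(1)/2+o(1)$. Taking $\alpha=\beta=2$, we find $\Theta_r(t)=e^{2\Sigma_r(1)+4\Sigma_r(t)}+o(1)$. Therefore

$$
\Sigma_r(t)=\sum_{|z|\le r}p_z\int_0^t\omega(u)\,e^{2\Sigma_{|z|}(1)+4\Sigma_{|z|}(u)}\,du+o(1).
$$

This is a Riemann-sum version of Eq. (7), with $\tau=\int_0^t\omega$. Both $\Sigma_r$ and the function (8) are bounded, because $M_r\le g+o(1)<1/4$. Gronwall's inequality gives $\Sigma_r(t)=\Sigma(M_r,\tau)+o(1)$. We conclude that, for fixed $\alpha$ and uniformly in $r$,

$$
\mathbb E\,e^{\alpha X_0^r}=(1-4M_r)^{-\alpha(\alpha-1)/8}+o(1). \tag{S12}
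$$

## S5. The correlation length below the critical disorder

**Lemma 4.** *$\liminf\ell/L>0$.*

Suppose that $\ell/L\to0$ along a subsequence, so that $\ell=m^{-2}$. On $\mathcal E$, choose measurably a minimizer $f\ge0$ for $Y$. It satisfies $\|f\|_4=1$ and $Af=Yf^3$. We show that $Y$ cannot be as small as $3\delta/2$.

*Step 1: the minimizer varies slowly.* We have $\langle f^3,Tf\rangle\le Y\|f\|_6^6+W\le Y\|f\|_8^4+W$. For $u,v\ge0$,

$$
(u-v)(u^3-v^3)\ge\tfrac34(u^2-v^2)^2\ge\tfrac34(u-v)^4. \tag{S13}
$$

Applying (S2) to $f^2$ gives $\langle f^3,Tf\rangle\ge\frac34(c_0\|f\|_8^4-L^{-1/2})$. Since $Y\le c_0/2$, it follows that

$$
\|f\|_\infty^4\le\|f\|_8^4\le CW,\qquad\sum_x(f_{x+1}-f_x)^4\le CW. \tag{S14}
$$

*Step 2: a finite part of it lives on one scale.* For each dyadic $r\le L$, take the intervals $B=[jr-2r,jr+2r]$ with $0\le j<L/r$. Let $\mathcal P_B$ be the set of pairs $x,y\in B$ with $\lfloor r/2\rfloor\le|x-y|<r$. These sets cover all pairs.

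By Lemmas 1 and 2 and the definition of $m$, the quantity $N_B=r^{1/4}\|R\|_{\ell^8(\mathcal P_B)}$ satisfies $\mathbb EN_B^8\le C\min(1,\ell/r)^{1/2}$. So the potentials $V'\in\mathcal G$ with $N_B(V')\le C\min(1,\ell/r)^{1/16}$ have probability at least $1/2$. There are $O(L)$ intervals. By (G1), with probability tending to one, for every $B$ there is such a $V'$ with $\|V-V'\|_2\le CW\sqrt{\ln L}\le C$.

Write $V=\theta V'+(1-\theta)V''$. For a small fixed $\theta>0$ we have $Y(V'')\ge\delta/4$. Log-convexity gives $R_{xy}\le(R'_{xy})^\theta(R''_{xy})^{1-\theta}$. Put $1/p=3/4+\theta/8$, and split $F=f^3$ as $(F^{7p/8})^\theta(F^{3p/4})^{1-\theta}$. Use Hölder's inequality, with the $\ell^8$ bound for $R'$ and the $\ell^{4/3}\to\ell^4$ bound for $R''$. This gives

$$
\sum_{\mathcal P_B}F_xR_{xy}F_y\le C\nu_B\,\alpha_B^2,\qquad\nu_B=\min(1,\ell/r)^{\theta/16},\qquad\alpha_B=r^{-\theta/8}\|F\|_{\ell^p(B)} .
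$$

Since $\langle F,RF\rangle=1/Y$, we have $\sum_B\nu_B\alpha_B^2\ge c$.

We sum over levels as in refined Strichartz estimates [15]. Let $n_{B,j}$ be the sum of $f_x^4$ over the sites $x\in B$ with $2^j\le rf_x^4<2^{j+1}$. Then

$$
\sum_Bn_{B,j}\le C,\qquad n_{B,j}\le C\min(1,2^j),\qquad\alpha_B^p\le\sum_{j\in\mathbb Z}2^{j(3p/4-1)}n_{B,j}.
$$

Minkowski's inequality gives

$$
c\le\Big(\sum_B\nu_B\alpha_B^2\Big)^{p/2}\le C\sum_j2^{j(3p/4-1)}\max_B\nu_B^{p/2}\,n_{B,j}^{1-p/2}.
$$

The terms are $O(2^{jp/4})$ for $j<0$. They also decay geometrically for $j>0$, because $p<4/3$. Hence some term with $|j|\le C$ is bounded below. So there is a constant $K_0$ such that, with probability tending to one, some $B$ satisfies

$$
r\le K_0\ell,\qquad\sum_{x\in B,\ rf_x^4\le K_0}f_x^4\ge1/K_0. \tag{S15}
$$

*Step 3: comparison with a typical potential.* Let $\mathcal E_B$ be the event that $\mathcal E$ and (S15) hold. There are $O(\ln L)$ scales and $O(L/r)$ intervals at scale $r$. So some deterministic $B$ has $\mathbb P(\mathcal E_B)\ge cr/(L\ln L)$. Place its center at the origin. By (S14) and (S15), $r\to\infty$ and $r/L\to0$. Pass to a subsequence on which $\ln r/\ln L\to s$ and $mr^{a-1}$ converges. By (c) in Sec. S4, Lemma 3 applies at scale $r$.

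Now let $V$ have the law conditioned on $\mathcal E_B$. Following Talagrand [16], map each $V_i$ monotonically to a variable $V_i'$ that is uniform on $[-W,W]$ given $V_1,\dots,V_{i-1}$. Then $V'$ has the unconditioned law.

Let $h_i$ be the entropy of the conditional law of $V_i$ relative to the uniform law. By the chain rule,

$$
\sum_i\mathbb Eh_i=-\ln\mathbb P(\mathcal E_B)\le(1-s+o(1))\ln L .
$$

Put $U=V'-V$, and let $d_i$ be the conditional mean of $U_i$ given the earlier sites. Talagrand's inequality [16] bounds the mean square displacement in the monotone coupling to a standard Gaussian by twice the relative entropy. Transported by the map $W\varphi$, it gives $\mathbb EU_i^2\le CW^2\mathbb Eh_i$. Hence $\mathbb E\|U\|_2^2\le C$.

The uniform law has moment generating function at most $e^{\lambda^2W^2/6}$, so the entropy inequality gives $d_i^2\le\frac23W^2h_i$. The variables $U_i-d_i$ are orthogonal. If $\Pi$ is the moving average over $2n+1$ sites, then

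$$
\mathbb E\|\Pi U\|_2\le2\pi\sqrt{g(1-s)}+Cn^{-1/2}+o(1). \tag{S16}
$$

*Step 4: estimates for the typical Green's function.* In the rest of this section $R$ and $X=X^r$ refer to $V'$. For a large integer $K$ put

$$
E_K=\{x:|x|\le Kr,\ rf_x^4\le K\},\qquad a_K=\|f1_{E_K}\|_4\in[c,1],\qquad w=R(f^31_{E_K}).
$$

Although $f$ is correlated with $V'$, we always have $w\le w^*:=Kr^{-3/4}R1_{[-Kr,Kr]}$. By Lemma 2, $[w_x^*]_p\le C_Kr^{-1/4}(1+|x|/r)^{-1/2}$. At most $r/K'$ sites have $rf_x^4>K'$. On these use the Cauchy–Schwarz inequality and $\|w^*\|_8$, and on $|x|>K'r$ use the decay of $w^*$. This gives

$$
\mathbb E\|w1_{E_{K'}^c}\|_4^4\le C_KK'^{-1/2}. \tag{S17}
$$

Next, $\|w\|_4\le C$ and $\langle w^3,Tw\rangle\le\|w\|_4^3\|f\|_\infty^2+W\|w\|_4^4\to0$. By (S13), $\sum_x(w_{x+1}-w_x)^4\to0$. With (S14), for fixed $n$,

$$
\|(1-\Pi)(wf)\|_2\to0. \tag{S18}
$$

Finally, we claim that for fixed $K'>K$,

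$$
\|w1_{E_{K'}}\|_4\le\Lambda a_K^3+o_P(1),\qquad\Lambda=\frac{(1-4gs)^{-3/4}}{2\pi\sqrt{g_c}}. \tag{S19}
$$

Divide $[-K'r,K'r]$ into cells of length about $\eta r$. Let $G^-_{xy}$ be the infimum of $G_0(u-u')$ over the real intervals occupied by the cells of $x$ and $y$. By (a) and (S12), the mean of $e^{4X}$ over each cell is at most $(1-4gs)^{-3/2}+o_P(1)$. Apply Hölder's inequality in each cell, and then (S1) to step functions. This shows that the kernel $e^{X_x}G^-_{xy}e^{X_y}$ has $\ell^{4/3}\to\ell^4$ norm at most $\Lambda+o_P(1)$.

Let $e_{xy}=(R_{xy}-e^{X_x}G^-_{xy}e^{X_y})_+$. Since $r^{a-2}G_\kappa(y/r)\le G_0(y)$, Lemma 3 gives $r^{-3/2}\sum_{x,y}\mathbb Ee_{xy}\to0$ as $L\to\infty$ and then $\eta\to0$. So the contribution of $e$ to $r^{1/4}w_x$ tends to zero on average over sites and disorder. It is dominated by $r^{1/4}w_x^*$, which has bounded moments. The contribution of $e$ to $\|w1_{E_{K'}}\|_4$ therefore vanishes as well, and (S19) follows.

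*Step 5: the contradiction.* With probability tending to one $V'\in\mathcal G$, and then $f=R[(Yf^2+U)f]$. Pairing with $f^31_{E_K}$ and using (S18) and (S19), we obtain

$$
a_K^4=\langle wf,Yf^2+U\rangle\le\big(Y+\|\Pi U\|_2\big)\big(\Lambda a_K^3a_{K'}+\|w1_{E_{K'}^c}\|_4\big)+o_P(1).
$$

Pass to a subsequence on which $\mathbb Ea_K$ converges for every integer $K$. The limits are increasing and bounded. So $\lim_L\mathbb E(a_{K'}-a_K)$ is small for large $K$, uniformly in $K'>K$. Let $L\to\infty$, then $K'\to\infty$ using (S17), and then $K\to\infty$. The result is $Y+\|\Pi U\|_2\ge1/\Lambda-o_P(1)$.

Take expectations, use (S16), and let $n\to\infty$:

$$
\tfrac32\delta\ge2\pi\Big[\sqrt{g_c}\,(1-4gs)^{3/4}-\sqrt{g(1-s)}\Big].
$$

Because $6g_c<0.7$, we have $(1-4gs)^{3/2}\ge1-6gs\ge1-0.7s\ge\max(1-s,\,0.3)$. The right side is therefore at least $2\pi\sqrt{0.3}\,(\sqrt{g_c}-\sqrt g)>3\delta$. This contradiction proves Lemma 4. ∎

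## S6. The ground state and its momentum distribution

By Lemma 4, $m\le CL^{-1/2}$ and $M_{L^s}\to M(s)$. By (c), $\psi_x\simeq e^{X_x^L}$. By (a), both $\psi$ and $\psi^r$ are approximated by fields with range of dependence $o(L)$. Together with (b) and (S12), this shows that on any interval of length proportional to $L$,

$$
\overline{\psi}\simeq1,\qquad\overline{\psi^2}\simeq Z(1),\qquad\overline{(\psi^{r})^2}\simeq Z(1)/Z(s)\quad(r=L^s). \tag{S20}
$$

*The ground state is proportional to $\psi$.* Work on $\mathcal E$ and write $\Psi=\psi F$. Using $\psi$ as a trial function, the lowest eigenvalue of $A$ is at most $m\overline\psi/\overline{\psi^2}$. Since $Y\ge\delta/2$, the mean $\overline{\Psi^4}$ is bounded in probability. So is $\overline{\psi F^3}=\overline{\Psi^3\psi^{-2}}$. By (S6),

$$
L^{-1/2}Q(F)\le C\,\overline{\psi\,u\,F^2},\qquad u_x=\psi_x\overline\psi/\overline{\psi^2}-1. \tag{S21}
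$$

The right side is bounded in probability. Divide the ring into cells of length about $\eta L$. By (S7) and Hölder's inequality, replacing $F$ by its cell means $F_I$ changes the right side by $O(\eta^{1/4})$ in probability. After this replacement it tends to zero, because the cell means of $\psi u$ do so by (S20). Hence $L^{-1/2}Q(F)=o_P(1)$.

Now apply (S7) with the whole ring as one cell $I$. It gives $\overline{\psi(F-F_I)^2}=o_P(1)$. Interpolation with the bound on $\overline{\psi F^3}$ gives $\overline{\psi^2(F-F_I)^2}=o_P(1)$. The normalization fixes $F_I$, and we obtain

$$
\overline{\big(\Psi-\psi/\sqrt{Z(1)}\big)^2}=o_P(1). \tag{S22}
$$

In particular $\rho_0=(\overline\Psi)^2\to1/Z(1)$, which is Eq. (5).

*Lower bounds in Eq. (6).* Take $r=L^{s+\eta}$ with small $\eta>0$. Since $|\widehat{\psi^r}(k)|\le\min(1,C/(r|k|))\,|\hat\psi(k)|$, Eqs. (S20) and (S22) give

$$
\sum_{|k|\le L^{-s}}\rho_k\ge1/Z(s+\eta)-o_P(1).
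$$

Among the modes $|k|\le L^{-s-\eta}$, those with $\rho_k<L^{s-1}$ carry weight at most $L^{-\eta}$. Letting $\eta\to0$ gives the lower bound for both sums in (6).

*Upper bounds in Eq. (6).* Both sums run over at most $L^{1-s}$ modes. We bound the weight of every set of that size, including random ones.

Take $r=L^{s-\eta}$, $B_x=\{z:|z-x|\le r\}$, and $\zeta_x=(1-\mathbb E_{B_x})\psi_x$. By (S10), $\psi_x\simeq\psi_x^r+\zeta_x$. The operators $1-\mathbb E_{B_x}$ are commuting orthogonal projections, so (G2) gives

$$
|\mathbb E\zeta_x\zeta_y|\le\tfrac12\sum_{z\in B_y}\mathbb E(\partial_z\psi_x)^2+\tfrac12\sum_{z\in B_x}\mathbb E(\partial_z\psi_y)^2 .
$$

Summing over $x,y$ and using $\mathbb E|\nabla\psi_x|^2\le C$, we find $\mathbb E|\hat\zeta(k)|^2\le Cr/L$.

The projection in (G4) commutes with $\mathbb E_{B_x}$. Hence the projected field $\zeta_N$ satisfies

$$
\mathbb E\,\overline{(\zeta-\zeta_N)^2}\le C/N,\qquad\sum_k\mathbb E|\hat\zeta_N(k)|^4\le C\,9^Nr/L .
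$$

By the Cauchy–Schwarz inequality, the largest weight of $\hat\zeta_N$ on any $L^{1-s}$ modes has expectation at most $C3^NL^{-\eta/2}$. Let $L\to\infty$ and then $N\to\infty$. Only $\psi^r$ contributes, so every such set carries $\rho$-weight at most $1/Z(s-\eta)+o_P(1)$. Letting $\eta\to0$ completes the proof of Theorem 1. ∎

## S7. Loss of the condensate

Let $E_0$ be the ground-state energy. Since $\Psi>0$, for any set $D$ of sites,

$$
\max_k\sqrt{\rho_k}=\overline\Psi\le(|D|/L)^{1/2}+\big(\overline{\Psi^21_{D^c}}\big)^{1/2}. \tag{S23}
$$

We also use that the normalized indicator of $n$ consecutive sites has kinetic energy at most $Cn^{1-a}$.

*Proof of Theorem 2(ii).* Fix $\theta\in(0,1)$. With probability tending to one, some run of $c_\theta\ln L$ sites has $V+W\le\theta W$. Then $E_0+W\le2\theta W$ for large $L$, and so $\overline{(V+W)\Psi^2}\le2\theta W$. Taking $D=\{x:V_x+W\le\sqrt\theta\,W\}$ in (S23) gives $\overline\Psi\le3\theta^{1/4}$ with probability tending to one. ∎

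*A criterion for power-law decay.* Divide the ring into blocks $I$ with lengths between $n_0$ and $2n_0$, where $n_0\le\ln L$. Let $P_I$ project on constants in $I$. Dropping the bonds between blocks and bounding the others from below gives

$$
H\ge\bigoplus_Ih_I,\qquad h_I=\Delta(1-P_I)+V|_I,\qquad\Delta=\tfrac12(2n_0)^{1-a}.
$$

Suppose that for some deterministic $E_*$,

$$
\mathbb P(E_0>E_*)\le L^{-c},\qquad\mathbb P\big(\min\operatorname{spec}h_I<E_*+1/\ln L\big)\le L^{-c}. \tag{S24}
$$

Call a block bad if the second event occurs. Choose a smooth partition $\sum_j\chi_j^2=1$ on the scale $n=L^{c/2}$. The localization identity reads

$$
\sum_j\langle\chi_j\Psi,(H-E_0)\chi_j\Psi\rangle=\tfrac12\sum_{x,y}t_{xy}\Psi_x\Psi_y\sum_j\big(\chi_j(x)-\chi_j(y)\big)^2\le Cn^{1-a}L .
$$

Every term on the left is nonnegative. Let $D$ be the union of the supports that meet a bad block. On the event $E_0\le E_*$, the remaining terms give $\overline{\Psi^21_{D^c}}\le Cn^{1-a}\ln L$. Also $\mathbb E|D|/L\le CnL^{-c}$. By (S23), $\mathbb E\max_k\rho_k\le L^{-c'}$. It remains to verify (S24) in the two cases of Theorem 2(i).

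*The window with $g>g_c$.* By (S1), there are $\phi\in C_c^\infty(\mathbb R)$ and $\lambda$ with $\|\phi\|_4=1$ and $\langle\phi,\mathcal T\phi\rangle<\lambda<2\pi\sqrt g$. Put $r=K\ln L$ and $f_x=r^{-1/4}\phi(x/r)$. Then $\langle f,Tf\rangle\to\langle\phi,\mathcal T\phi\rangle$.

The event $\langle f,Vf\rangle\le-\lambda$ asks that $r^{-1}\sum_x\phi(x/r)^2V_x/W\le-y$, where $y\to\lambda/\sqrt{6\pi^2gK}$. The limiting cumulant generating function is

$$
\int\ln\frac{\sinh(\theta\phi^2)}{\theta\phi^2}\,du=\frac{\theta^2}6+O(\theta^4).
$$

By Cramér's exponential tilting, the event has probability at least

$$
\exp\big\{-r\big[\tfrac32y^2+O(y^4)+o(1)\big]\big\}=L^{-\lambda^2/(4\pi^2g)+O(1/K)+o(1)} .
$$

For large fixed $K$ this exceeds $L^{-1+c}$. There are at least $cL/\ln L$ disjoint translates of $f$. So $E_0\le E_*:=-c_1W$ for some $c_1>0$, except with probability $\exp(-L^{c'})$.

Take $n_0=\lfloor\eta\ln L\rfloor$. Separating the constant vector from its orthogonal complement gives $h_I\ge\bar V_I-W^2/(\Delta-2W)$. For small $\eta$ the last term is at most $c_1W/4$. By Hoeffding's inequality, $\mathbb P(\bar V_I<-c_1W/4)\le e^{-cn_0}\le L^{-c'}$. This proves (S24).

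*Fixed $a$ and $W$.* Let $r=\lfloor\ln L/\ln\ln L\rfloor$. A given run of $r$ sites has $V+W\le r^{1-a}$ with probability $L^{1-a+o(1)}$. Hence $E_0\le E_*:=-W+Cr^{1-a}$, except with probability $\exp(-L^{c})$.

Take $n_0=\lfloor\eta r\rfloor$ and $S=\{x\in I:V_x+W<\Delta\}$. The event $|S|>|I|/2$ has probability at most $2^{|I|}(\Delta/2W)^{|I|/2}\le L^{-c}$. Otherwise $\|P_I+1_S\|\le1+2^{-1/2}$, and

$$
h_I+W\ge\Delta(2-P_I-1_S)\ge(1-2^{-1/2})\Delta .
$$

For small $\eta$ this exceeds $(C+1)r^{1-a}$. So (S24) holds, and Theorem 2 is proved. ∎
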